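\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ass}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\tg}{\tilde{g}}
\DeclareMathOperator{\graph}{graph}

\begin{document}

\title[The inverse mean curvature flow in warped cylinders]{The inverse mean curvature flow in warped cylinders: a short proof of existence and optimal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{inverse mean curvature flow, warped products, Schauder estimates}

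\begin{abstract}
We give a short proof of Scheuer's theorem on the inverse mean curvature flow of mean convex graphs in warped cylinders of non-positive radial curvature. The maximum principle is applied only to the height, the speed and the gradient. All higher derivatives are controlled by classical interior estimates, and no evolution equation for the second fundamental form is needed. The argument gives the optimal rate of umbilicity without any assumption that the ambient pinching improves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is concerned with the inverse mean curvature flow (IMCF)
\begin{equation}\label{flow}
\dot{x}=\frac{1}{H}\nu
\end{equation}
of star-shaped hypersurfaces in a warped cylinder $[R_{0},\infty)\times\Sn$. Long time existence and asymptotic roundness go back to Gerhardt \cite{Ge90} and Urbas \cite{Ur} in the Euclidean space. The hyperbolic space and further rotationally symmetric spaces were treated by Ding \cite{Di}, Gerhardt \cite{Ge11} and Brendle, Hung and Wang \cite{BHW}, the last of whom applied the flow to a Minkowski type inequality. Scheuer \cite[Thm.~1.4]{Sch17} proved long time existence whenever the radial curvature is non-positive, and obtained decay estimates in spaces whose curvature need not converge at infinity. Our aim is a simpler proof of his theorem.

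The proof in \cite{Sch17} rests on the evolution equation of the second fundamental form. It improves the decay rates of the gradient, the mean curvature and the principal curvatures in several rounds, and it distinguishes between bounded and unbounded slope of the warping function. The extension to other speeds and fibres in \cite{Sch19} also works with that evolution equation. Zhou \cite{Zh} gave a shorter proof of the existence part, for arbitrary closed fibres, by means of the curvature estimate of Huisken and Ilmanen \cite{HI} and Krylov's theory of fully nonlinear equations. We need neither a maximum principle for the curvature nor Krylov's theory, and there is no case distinction.

We now specify the ambient spaces. Existence only requires the following.

\begin{ass}\label{assA}
The manifold $N=[R_{0},\infty)\times\Sn$, $n\geq2$, carries the metric $\bar{g}=dr^{2}+\vt^{2}(r)\s$, where $\s$ is the round metric and $\vt$ is smooth and positive, with $\vt'>0$ and $\vt''\geq0$ on $(R_{0},\infty)$.
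\end{ass}

For the asymptotics, \cite{Sch17} uses two further sets of hypotheses. The first is that on every interval $[r_{0},\infty)$, $r_{0}>R_{0}$,
\begin{equation}\label{B}\tag{B}
\vt\vt''\leq c_{1}\vt'^{2}\leq c_{2}(\vt\vt''+1),\qquad \left|\frac{\vt'''}{\vt'}\right|\leq c\frac{\vt''}{\vt}.
\end{equation}
The second is an improving pinching condition: for some $\beta>2$, the function $\theta=\vt''/\vt+(1-\vt'^{2})/\vt^{2}$ satisfies
\begin{equation}\label{C}\tag{C}
\vt'\leq c\vt,\qquad |\theta|\leq c\frac{\vt'^{2}}{\vt^{\beta}},\qquad |\theta'|\leq c\frac{\vt'^{3}}{\vt^{1+\beta}}.
\end{equation}
We replace both by one condition, which follows from \eqref{B} alone and also from \eqref{C} alone, cf.\ Lemma~\ref{warping}.

\begin{ass}\label{assD}
There are $c,\delta>0$ such that for all large $r$
\begin{equation}
|\vt'''|\leq c\frac{\vt'}{\vt^{2}}\left(\vt\vt''+\vt^{-\delta}\right).
\end{equation}
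\end{ass}

The result reads as follows.

\begin{thm}\label{main}
Let $N$ satisfy Assumption~\ref{assA} and let $M\hookrightarrow M_{0}\subset\mathring{N}$ be the embedding of a smooth closed hypersurface with $H>0$, which is a graph over $\Sn$.

\textup{(i)} There is a unique smooth solution $x\colon[0,\infty)\times M\to N$ of \eqref{flow} starting from this embedding, where $\nu$ is the outward normal. Its leaves are graphs, $M_{t}=\graph u(t,\cdot)$, with $u\in C^{\infty}([0,\infty)\times\Sn)$.

\textup{(ii)} Let Assumption~\ref{assD} hold in addition, for instance let \eqref{B} or \eqref{C} hold. Then there is $c=c(N,M_{0})$ such that for all $t\geq0$
\begin{equation}\label{umbilic}
\left|h^{i}_{j}-\frac{\vt'}{\vt}\delta^{i}_{j}\right|\leq\frac{c}{\vt'}e^{-\frac{t}{n}}
\end{equation}
and, with $g$ the induced metric,
\begin{equation}\label{gradient}
\|Du\|_{g}\leq\frac{c}{\vt'}.
\end{equation}
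Moreover $\sup_{\Sn}\vt'\|Du\|_{g}\to0$ as $t\to\infty$, provided that
\begin{equation}\label{divergence}
\int_{1}^{\infty}\frac{dt}{\vt'^{2}\big(\vt^{-1}(\vt(R_{0})e^{t/n})\big)}=\infty.
\end{equation}
\end{thm}

\begin{rem}\label{comparison}
This contains all three parts of \cite[Thm.~1.4]{Sch17}. There \eqref{umbilic} is proved with the help of \eqref{C}, while under \eqref{B} the bound carries an additional factor $t$, to be read as $1+t$ for small times. The factor is still present in \cite{Sch19} when $\vt'$ is unbounded. The concluding remarks of \cite{Sch17} ask whether it can be removed without \eqref{C}, and Theorem~\ref{main} shows that it can.

In \cite{Sch17} the integral \eqref{divergence} starts at $0$. This is the same condition if $\vt'(R_{0})>0$. If $\vt'(R_{0})=0$, it has to be understood as divergence at infinity, see Section~\ref{concluding}.
\end{rem}

The proof has three steps. First, the speed of the graph is a positive solution of the linearized equation and the length of the gradient is a subsolution. This gives the sharp order of both at once. Second, these bounds make the equation uniformly parabolic at the length scale $1/\vt'$ on $\Sn$, where interior estimates apply. Third, in the time variable $\int\vt'^{-2}dt$ the function $\log\vt(u)-t/n$ solves a uniformly parabolic equation on the unit sphere. Its coefficients may oscillate rapidly in time, but by the second step they are Lipschitz in space, and this is all that Brandt's form of the Schauder estimate \cite{Br} requires.

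Several ingredients are not new. The scalar formulation and the use of the maximum principle for its first derivatives are taken from \cite{Ge90,Ur,Ge11,BHW}. The divergence structure of the equation for the speed was exploited in \cite{HI}. Differentiating a solution along the symmetries of its equation is a standard device, and the rescaled function $\log\vt(u)-t/n$ appears in \cite{Sch17}. No estimate from these papers is used.

\section{Setting, notation and general facts}

Indices and $D$ denote covariant derivatives on the round sphere, indices are raised with $\s$, and norms without subscript refer to $\s$, except that $|h^{i}_{j}-\frac{\vt'}{\vt}\delta^{i}_{j}|$ is measured in $g$. A dot on a function denotes the time derivative at a fixed point of the sphere. Constants $c$ may change from line to line. Unless stated otherwise they depend only on $N$ and $M_{0}$, and $a\simeq b$ means $c^{-1}b\leq a\leq cb$.

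\subsection*{Graphs in rotationally symmetric spaces}

For a graph $r=u(x)$ put
\begin{equation}
\p=\int_{R_{0}}^{u}\frac{dr}{\vt(r)},\qquad \rho=\log\vt(u),\qquad v=\sqrt{1+|D\p|^{2}}.
\end{equation}
We write $\vt'$ as a function of $\p$ and its square as a function of $\rho$,
\begin{equation}
\psi(\p)=\vt'(u),\qquad E(\rho)=\vt'^{2}(u).
\end{equation}
Primes on $\vt$, $\psi$ and $E$ refer to their own arguments. Since $d\rho=\psi\,d\p$,
\begin{equation}\label{psiE}
\psi'=\tfrac12E'=\vt\vt''\geq0,\qquad \psi''=\tfrac12\psi E'',\qquad E''=E'+2\frac{\vt^{2}\vt'''}{\vt'}.
\end{equation}
As $\bar{g}=\vt^{2}(d\p^{2}+\s)$ is conformal to a product metric, the graph has the induced metric $g_{ij}=\vt^{2}(\s_{ij}+\p_{i}\p_{j})$ and the Weingarten map
\begin{equation}\label{weingarten}
h^{i}_{j}=\frac{1}{v\vt}\left(\psi\delta^{i}_{j}-\tg^{ik}\p_{kj}\right),\qquad \tg^{ij}=\s^{ij}-\frac{\p^{i}\p^{j}}{v^{2}},
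\end{equation}
cf.\ \cite[(3.26)]{Ge11}. Note also that $\|Du\|_{g}=|D\p|/v$.

\subsection*{Evolution equations}

Up to tangential diffeomorphisms, \eqref{flow} is equivalent for graphs to $\dot{u}=v/H$, that is, to
\begin{equation}\label{scalar}
P:=\dot{\p}=\frac{v^{2}}{n\psi(\p)-\tg^{ij}\p_{ij}}.
\end{equation}
We only consider solutions with positive denominator, which means $H>0$.

\begin{rem}\label{short}
By standard short time theory, \eqref{scalar} has a unique smooth solution on a maximal interval $[0,T^{*})$, and integrating the tangential vector field gives the unique solution of \eqref{flow} on this interval, cf.\ \cite[Sec.~2.5, 2.6]{Ge06}. So Theorem~\ref{main}\,(i) amounts to $T^{*}=\infty$.
\end{rem}

The linearization of \eqref{scalar} at the solution is
\begin{equation}
Lf=\dot{f}-a^{ij}f_{ij}-b^{k}f_{k}+mf,
\end{equation}
where
\begin{equation}\label{coefficients}
a^{ij}=\frac{P^{2}}{v^{2}}\tg^{ij},\qquad
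b^{k}=\frac{2P}{v^{2}}\p^{k}+\frac{P^{2}}{v^{2}}\frac{\partial\tg^{ij}}{\partial\p_{k}}\p_{ij},\qquad
m=\frac{nP^{2}}{v^{2}}\psi'.
\end{equation}
Equation \eqref{scalar} is invariant under time translations and rotations. Hence
\begin{equation}\label{jacobi}
LP=0,\qquad L(X\p)=0\quad\text{for every Killing field $X$ of the sphere.}
\end{equation}
These two identities hold on a round sphere of any radius. The next two lemmas refer to the unit sphere.

\begin{lemma}\label{EvGrad}
Wherever $D\p\neq0$, we have
\begin{equation}
L|D\p|\leq-(n-1)\frac{P^{2}}{v^{2}}|D\p|.
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ act on the one-form $D\p$ by covariant differentiation. Differentiating \eqref{scalar} and using the Ricci identity, we get
\begin{equation*}
L\p_{k}=a^{ij}(\p_{ijk}-\p_{kij})=a^{ij}(\s_{ik}\p_{j}-\s_{ij}\p_{k})=-(n-1)\frac{P^{2}}{v^{2}}\p_{k},
\end{equation*}
because $\tg^{ij}\p_{j}=v^{-2}\p^{i}$ and $\tg^{ij}\s_{ij}=n-1+v^{-2}$. Now apply Kato's inequality $|D\p|\,L|D\p|\leq\p^{k}L\p_{k}$.
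\end{proof}

\begin{lemma}\label{Evw}
Put $w=\rho-\frac{t}{n}$, $z=\psi P$ and $q=\frac{E'}{2E}$. Then
\begin{equation}\label{wphi}
w_{i}=\psi\p_{i},\qquad w_{ij}=\psi\p_{ij}+qw_{i}w_{j},
\end{equation}
and
\begin{equation}\label{weq}
nE\dot{w}=z\tg^{ij}w_{ij}+\left(1-\frac{qz}{v^{2}}\right)|Dw|^{2}.
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives \eqref{wphi} and $z=\dot{w}+\frac1n$. Write \eqref{scalar} as
\begin{equation}\label{elliptic}
\tg^{ij}\p_{ij}=n\psi-\frac{v^{2}}{P}
\end{equation}
and multiply by $\psi z$. Since $Ev^{2}=E+|Dw|^{2}$, this yields
\begin{equation*}
z\tg^{ij}(w_{ij}-qw_{i}w_{j})=nEz-Ev^{2}=nE\dot{w}-|Dw|^{2}.
\end{equation*}
Finally, $\tg^{ij}w_{i}w_{j}=v^{-2}|Dw|^{2}$.
\end{proof}

\subsection*{Interior estimates}

Let $S$ be a round $n$-sphere of radius at least $1$. By $\|\cdot\|_{k,\alpha}$ we denote the supremum, over all geodesic unit balls $B\subset S$, of the spatial $C^{k,\alpha}(B)$-norm in normal coordinates. In such coordinates the metric is controlled, with all derivatives, independently of the radius of $S$. Therefore the classical interior estimates take the following form, with constants that depend on $n$, $\Lambda$, $d$ and the exponents involved, but not on the radius. All functions are smooth, $I=[t_{0}-d,t_{0}]$, and $\Lambda^{-1}\s^{ij}\leq A^{ij}\leq\Lambda\s^{ij}$.

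\smallskip
\noindent\textbf{(E)} \emph{Elliptic estimates} \cite[Thms.~13.6, 9.11, 6.2]{GT}. Let $\tg^{ij}\p_{ij}=F$ on $S$, with $\tg^{ij}$ as in \eqref{weingarten} and $|D\p|+|F|\leq\Lambda$. Then $\|D\p\|_{0,\alpha_{0}}\leq c$ for some $\alpha_{0}(n,\Lambda)\in(0,1)$, and $\|D^{2}\p\|_{L^{p}(B)}\leq c$ for every $p<\infty$ and every unit ball $B$. If also $\|F\|_{0,\alpha}\leq\Lambda$ for some $0<\alpha\leq\alpha_{0}$, then $\|D^{2}\p\|_{0,\alpha}\leq c$.

\smallskip
\noindent\textbf{(H)} \emph{The De Giorgi--Nash estimate} \cite[Ch.~III, Thm.~10.1]{LSU}. Let
\begin{equation*}
\dot{f}=(A^{ij}f_{j})_{i}+V^{i}f_{i}+F\quad\text{on }I\times S,
\end{equation*}
with $|f|+|F|\leq\Lambda$ and $\|V\|_{L^{n+3}(I\times B)}\leq\Lambda$ for every unit ball $B$. Then there is $\alpha\in(0,1)$, depending on the same data as $c$, such that $\|f(t)\|_{0,\alpha}\leq c$ for $t_{0}-\frac{d}{2}\leq t\leq t_{0}$.

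\smallskip
\noindent\textbf{(S)} \emph{The Schauder estimate} \cite{Br}, see also \cite{Kn,Li}. Let $0<\alpha<1$ and
\begin{equation*}
\dot{f}=A^{ij}f_{ij}+V^{i}f_{i}+Wf+F\quad\text{on }I\times S,
\end{equation*}
where the $\|\cdot\|_{0,\alpha}$-norms of $A$, $V$ and $W$ are at most $\Lambda$ at each time. Then
\begin{equation*}
\|f(t_{0})\|_{2,\alpha}\leq c\sup_{t\in I}\Big(\sup_{S}|f(t)|+\|F(t)\|_{0,\alpha}\Big).
\end{equation*}
The constant does not depend on any modulus of continuity in time.

\section{Long time existence}

In this section only Assumption~\ref{assA} is used. Put $r_{0}=\min u(0,\cdot)$ and $\rho_{0}=\log\vt(r_{0})$. Being convex and strictly increasing, $\vt$ is unbounded, so $E$ is defined on all of $[\rho_{0},\infty)$.

\subsection*{Barriers}

The maximum principle applied to \eqref{weq} shows that $w$ stays between its initial extrema. Thus
\begin{equation}\label{barrier}
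\rho_{0}+\frac{t}{n}\leq\rho\leq\rho_{0}+\frac{t}{n}+c\qquad\text{on }[0,T^{*})\times\Sn.
\end{equation}

\subsection*{Speed and gradient estimates}

\begin{lemma}\label{first}
On $[0,T^{*})\times\Sn$ we have
\begin{equation}\label{speed}
c^{-1}+2n\int_{0}^{t}\min_{\Sn}\frac{\psi'}{v^{2}}\leq P^{-2}\leq c+2n\int_{0}^{t}\max_{\Sn}\frac{\psi'}{v^{2}}
\end{equation}
and
\begin{equation}\label{gradspeed}
|D\p|\leq cP\exp\left(-(n-1)\int_{0}^{t}\min_{\Sn}\frac{P^{2}}{v^{2}}\right).
\end{equation}
In particular $P$ and $v$ are bounded independently of $T^{*}$.
\end{lemma}

\begin{proof}
By $LP=0$, the function $Z=P^{-2}$ satisfies
\begin{equation*}
\dot{Z}=a^{ij}Z_{ij}+\Big(b^{i}-\frac{3}{2Z}a^{ij}Z_{j}\Big)Z_{i}+2n\frac{\psi'}{v^{2}},
\end{equation*}
and the maximum principle gives \eqref{speed}. Next, let $\eta$ be $|D\p|$ divided by the exponential in \eqref{gradspeed}, and choose $c$ with $\eta\leq cP$ at $t=0$. By Lemma~\ref{EvGrad}, $L(\eta-cP)\leq0$ wherever $\eta-cP>0$. Since $m\geq0$, the maximum principle gives $\eta\leq cP$. The last claim follows from $\psi'\geq0$.
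\end{proof}

\subsection*{Regularity}

The next proposition is stated on spheres of arbitrary size, because it will be used once more after rescaling.

\begin{prop}\label{regularity}
Let $S$ be a round sphere of radius at least $1$ and $I=[t_{0}-d,t_{0}]$. Let $\p$ solve \eqref{scalar} on $I\times S$ for some smooth function $\psi$, and suppose that along the solution
\begin{equation}
|D\p|+P+P^{-1}+|\psi|+|\psi'|+|\psi''|\leq\Lambda.
\end{equation}
Then there are $\alpha\in(0,1)$ and $c$, depending only on $n$, $\Lambda$ and $d$, such that at time $t_{0}$
\begin{equation}\label{reg}
\|D\p\|_{2,\alpha}+\sup_{S}|DP|\leq c\sup_{I\times S}|D\p|.
\end{equation}
\end{prop}

\begin{proof}
The right hand side of \eqref{elliptic} is bounded. By (E), at each time $D\p$ is bounded in $C^{0,\alpha_{0}}$ and $D^{2}\p$ is bounded in $L^{n+3}$ on unit balls.

Put $Q=P^{-1}$. Since $a^{ij}Q_{j}=-v^{-2}\tg^{ij}P_{j}$, the equation $LP=0$ becomes
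\begin{equation*}
\dot{Q}=(a^{ij}Q_{j})_{i}+V^{j}Q_{j}+mQ,\qquad V^{j}=b^{j}-P^{2}(v^{-2}\tg^{ij})_{i}.
\end{equation*}
Here $a^{ij}$ is uniformly elliptic, $mQ$ is bounded and $|V|\leq c(1+|D^{2}\p|)$. By (H) we have $\|Q\|_{0,\alpha}\leq c$ on $I'=[t_{0}-\frac d2,t_{0}]$, for some $0<\alpha\leq\alpha_{0}$. Hence the right hand side of \eqref{elliptic} is bounded in $C^{0,\alpha}$, and (E) gives $\|D^{2}\p\|_{0,\alpha}\leq c$ on $I'$.

All coefficients \eqref{coefficients} are now bounded in $C^{0,\alpha}$ on $I'$; for $m$ we use the bound on $\psi''$. So (S) applies to $L(X\p)=0$. Together with the equation itself, which expresses $XP=\partial_{t}(X\p)$ by spatial derivatives of $X\p$, it gives
\begin{equation*}
\|X\p\|_{2,\alpha}+\sup_{S}|XP|\leq c\sup_{I\times S}|X\p|\qquad\text{at time }t_{0}.
\end{equation*}
Write $S=\{|y|=R\}\subset\R^{n+1}$ and let $X$ run through the Killing fields $R^{-1}(y^{a}\partial_{b}-y^{b}\partial_{a})$, $a<b$. They are bounded with all derivatives independently of $R\geq1$, and $Df=\sum_{X}(Xf)X$ for every function $f$. This proves \eqref{reg}.
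\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(i)}]
Suppose $T^{*}<\infty$, and let constants depend on $T^{*}$. By \eqref{barrier}, $u$ stays in a compact subset of $(R_{0},\infty)$, so $\psi$ and all its derivatives are bounded. By Lemma~\ref{first}, so are $|D\p|$, $P$ and $P^{-1}$. Proposition~\ref{regularity} with $d=T^{*}/2$ then bounds $\|\p\|_{3,\alpha}$ on $[0,T^{*})$.

The rest is the usual bootstrap. For $k\geq2$ and Killing fields $X_{1},\dots,X_{k}$, the expression $L(X_{1}\cdots X_{k}\p)$ is a smooth function of the spatial derivatives of $\p$ of order at most $k+1$. Hence (S) turns a bound for $\|\p\|_{k+1,\alpha}$ into one for $\|\p\|_{k+2,\alpha}$. Time derivatives are controlled by \eqref{scalar}. Thus $\p$ extends smoothly to $t=T^{*}$, with positive denominator in \eqref{scalar}, and can be continued beyond $T^{*}$. This contradicts maximality.
\end{proof}

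\section{Long time behavior}

We first express the hypotheses in terms of $E$.

\begin{lemma}\label{warping}
Let Assumption~\ref{assA} hold. Each of \eqref{B} and \eqref{C} implies Assumption~\ref{assD}. Under Assumption~\ref{assD}, the function $K=E'+e^{-\delta\rho}$ satisfies
\begin{equation}\label{K}
|K'|\leq cK,\qquad E'+|E''|\leq cE\qquad\text{on }[\rho_{0},\infty).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{psiE}, Assumption~\ref{assD} is equivalent to
\begin{equation}\label{DE}
|E''|\leq c(E'+e^{-\delta\rho})
\end{equation}
for large $\rho$, and hence, with a larger constant, on $[\rho_{0},\infty)$.

The last inequality in \eqref{B} implies Assumption~\ref{assD} directly. Suppose \eqref{C} and put $\delta=\beta-2$. The function $Y=\vt^{2}\theta=\frac12E'+1-E$ has the $\rho$-derivative $Y'=2Y+\vt^{3}\theta'/\vt'$, so $|Y|+|Y'|\leq cEe^{-\delta\rho}$. For large $\rho$ we get $|Y|\leq\frac12E$ and hence $E\leq E'+2$. Now $E''=2E'+2Y'$ gives \eqref{DE}.

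Finally, \eqref{DE} implies $|K'|\leq cK$. Integrating, and using $E\geq E(\rho_{0})>0$, we find
\begin{equation*}
K(\rho)\leq K(\rho_{0})+c\int_{\rho_{0}}^{\rho}K\leq c+cE(\rho)\leq cE(\rho).
\end{equation*}
With \eqref{DE} this proves \eqref{K}.
\end{proof}

From now on Assumption~\ref{assD} holds. Define
\begin{equation}
\lambda(t)=\left(\frac{E(\rho_{0}+t/n)}{E(\rho_{0})}\right)^{1/2}\geq1,\qquad \tau(t)=\int_{0}^{t}\lambda^{-2}.
\end{equation}
By \eqref{K}, $\log E$ and $\log K$ are Lipschitz functions of $\rho$. Therefore $\lambda(t)\simeq\lambda(s)$ for $|t-s|\leq1$, and \eqref{barrier} and \eqref{psiE} give, along the flow,
\begin{equation}\label{scales}
\psi\simeq\lambda,\qquad \psi'\leq c\lambda^{2},\qquad |\psi''|\leq c\lambda^{3},\qquad
K(\rho)\simeq\frac{d}{dt}\lambda^{2}+e^{-\frac{\delta t}{n}}.
\end{equation}

\begin{lemma}\label{decay}
There is $\gamma=\gamma(N,M_{0})>0$ such that
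\begin{equation}
P\simeq\lambda^{-1},\qquad |D\p|\leq c\lambda^{-1}e^{-\gamma\tau}.
\end{equation}
\end{lemma}

\begin{proof}
We have $0\leq2\psi'=K(\rho)-e^{-\delta\rho}$, and $v$ is bounded. So \eqref{barrier} and \eqref{scales} yield
\begin{equation*}
c^{-1}\frac{d}{dt}\lambda^{2}-ce^{-\frac{\delta t}{n}}\leq\frac{\psi'}{v^{2}}\leq c\frac{d}{dt}\lambda^{2}+ce^{-\frac{\delta t}{n}}.
\end{equation*}
Inserting this into \eqref{speed} gives $c^{-1}\lambda^{2}-c\leq P^{-2}\leq c\lambda^{2}$. Since also $P^{-2}\geq c^{-1}$, we conclude $P^{-2}\simeq\lambda^{2}$. The gradient estimate now follows from \eqref{gradspeed}.
\end{proof}

\subsection*{Optimal decay estimates}

\begin{lemma}\label{lipschitz}
For all $t\geq0$ we have $z\simeq1$ and
\begin{equation}
|Dw|+|D^{2}\p|+|Dz|\leq c.
\end{equation}
\end{lemma}

\begin{proof}
The claims on $z=\psi P$ and $Dw=\psi D\p$ follow from \eqref{scales} and Lemma~\ref{decay}. For the other two it suffices to consider a time $t_{0}\geq1$. Put $\ell=\lambda(t_{0})$ and
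\begin{equation*}
\hat{\s}=\ell^{2}\s,\qquad \hat{\p}=\ell\p,\qquad \hat{\psi}(s)=\ell^{-1}\psi(s/\ell).
\end{equation*}
Then $\hat{\p}$ solves \eqref{scalar} on the sphere $(\Sn,\hat{\s})$ of radius $\ell$, with $\hat{\psi}$ in place of $\psi$, and
\begin{equation*}
|D\hat{\p}|_{\hat{\s}}=|D\p|,\qquad \hat{P}=\ell P,\qquad \hat{\psi}^{(k)}=\ell^{-1-k}\psi^{(k)}.
\end{equation*}
By \eqref{scales} and Lemma~\ref{decay}, Proposition~\ref{regularity} applies on $[t_{0}-1,t_{0}]$ with $\Lambda$ independent of $t_{0}$, and the right hand side of \eqref{reg} is at most $c/\ell$. Thus at time $t_{0}$
\begin{equation*}
\ell^{-1}|D^{2}\p|+|DP|=|D^{2}\hat{\p}|_{\hat{\s}}+|D\hat{P}|_{\hat{\s}}\leq c\ell^{-1}.
\end{equation*}
This bounds $D^{2}\p$, and $|Dz|\leq\psi|DP|+\psi'P|D\p|\leq c$.
\end{proof}

\begin{prop}\label{C2}
For every $\alpha\in(0,1)$ there is $c=c(N,M_{0},\alpha)$ such that $\|w(t)\|_{2,\alpha}\leq c$ on the unit sphere for all $t\geq0$.
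\end{prop}

\begin{proof}
Use $\tau$ as the time variable. Then \eqref{weq} reads
\begin{equation}\label{slow}
\frac{\partial w}{\partial\tau}=A^{ij}w_{ij}+J|Dw|^{2},\qquad
A^{ij}=\frac{\lambda^{2}}{nE}z\tg^{ij},\qquad J=\frac{\lambda^{2}}{nE}\left(1-\frac{qz}{v^{2}}\right).
\end{equation}
We have $\lambda^{2}/E\simeq1$ and $z\simeq1$, and $v$ is bounded, so $A^{ij}$ is uniformly elliptic. By \eqref{K}, $q$ and $q'$ are bounded. Since $D\rho=Dw$,
\begin{equation*}
Dq=q'Dw,\qquad D\frac{\lambda^{2}}{E}=-2q\frac{\lambda^{2}}{E}Dw.
\end{equation*}
Lemma~\ref{lipschitz} therefore shows that $A^{ij}$ and $J$ are bounded and Lipschitz in space, uniformly in time. Moreover $w$ and $Dw$ are bounded, so $\|J|Dw|^{2}\|_{0,\alpha}\leq c\|w\|_{1,\alpha}$.

Let $\mu(T)=\sup_{0\leq t\leq T}\|w(t)\|_{2,\alpha}<\infty$. Apply (S) to \eqref{slow} on $\tau$-intervals of the fixed length $d=\tau(1)$, and use the smoothness of $w$ for $t\leq1$. By interpolation,
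\begin{equation*}
\mu(T)\leq c+c\sup_{0\leq t\leq T}\|w(t)\|_{1,\alpha}\leq c+\tfrac12\mu(T),
\end{equation*}
with $c$ independent of $T$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(ii)}]
Lemma~\ref{decay} and \eqref{scales} give
\begin{equation*}
\vt'\|Du\|_{g}\leq\psi|D\p|\leq ce^{-\gamma\tau}.
\end{equation*}
This proves \eqref{gradient}. The integrand in \eqref{divergence} is a constant multiple of a time translate of $\lambda^{-2}$. So \eqref{divergence} says that $\tau\to\infty$, and then $\sup_{\Sn}\vt'\|Du\|_{g}\to0$.

By \eqref{wphi} and Proposition~\ref{C2} we have $|D^{2}\p|\leq c/\psi$. Also $(v-1)\psi\leq\psi|D\p|^{2}\leq c/\psi$. Since $\vt^{-2}g$ is uniformly equivalent to $\s$, \eqref{weingarten} yields
\begin{equation*}
\left|h^{i}_{j}-\frac{\vt'}{\vt}\delta^{i}_{j}\right|
=\frac{1}{v\vt}\left|(v-1)\psi\delta^{i}_{j}+\tg^{ik}\p_{kj}\right|\leq\frac{c}{\vt\vt'}.
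\end{equation*}
By \eqref{barrier}, $\vt\geq\vt(r_{0})e^{t/n}$, and \eqref{umbilic} follows.
\end{proof}

\section{Concluding remarks}\label{concluding}

The factor $t$ does not arise here because \eqref{slow} is never differentiated. The oscillation of the ambient curvature enters that equation only through coefficients which are rough in $\tau$ but Lipschitz on $\Sn$. Apart from \eqref{barrier} and the bound on $v$, the asymptotic estimates rest on \eqref{K} alone, so the first chain of inequalities in \eqref{B} is superfluous. For example, a warping function with $\vt'^{2}=\log\vt$ for large $r$ satisfies Assumption~\ref{assD}, but neither \eqref{B} nor \eqref{C}.

It remains to justify the lower limit of integration in \eqref{divergence}. If $\vt'(R_{0})=0$, then $\vt'^{2}(\vt^{-1}(\vt(R_{0})e^{t/n}))\leq ct$ for small $t$. The integral over $[0,1]$ then always diverges, because of a region which the flow never enters, and no decay can follow from this. Indeed, take $R_{0}=\frac12$ and $\vt=\sinh r$ for $r\geq1$, extended so that $\vt>0$, $\vt''>0$ and $\vt'(R_{0})=0$. Then \eqref{B} holds. As in \cite[Rem.~1.5]{Sch17}, start from a large hyperbolic geodesic sphere whose center has distance $a>0$ from the origin. The oscillation of $u$ equals $2a$ for all times, so that of $w$ is at least $2a$, and $|Dw|=v\vt'\|Du\|_{g}$ does not tend to zero uniformly.

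Finally, the regularity argument uses that $H$ is a quasilinear elliptic operator. It does not cover the fully nonlinear speeds treated in \cite{Sch19}.

\begin{thebibliography}{99}

\bibitem{Br}
A.~Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. \textbf{7} (1969), 254--262.

\bibitem{BHW}
S.~Brendle, P.-K.~Hung and M.-T.~Wang, \emph{A Minkowski inequality for hypersurfaces in the anti-de Sitter--Schwarzschild manifold}, Comm. Pure Appl. Math. \textbf{69} (2016), 124--144.

\bibitem{Di}
Q.~Ding, \emph{The inverse mean curvature flow in rotationally symmetric spaces}, Chin. Ann. Math. Ser. B \textbf{32} (2011), 27--44.

\bibitem{Ge90}
C.~Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. \textbf{32} (1990), 299--314.

\bibitem{Ge06}
C.~Gerhardt, \emph{Curvature problems}, Series in Geometry and Topology, vol.~39, International Press, 2006.

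\bibitem{Ge11}
C.~Gerhardt, \emph{Inverse curvature flows in hyperbolic space}, J. Differential Geom. \textbf{89} (2011), 487--527.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HI}
G.~Huisken and T.~Ilmanen, \emph{Higher regularity of the inverse mean curvature flow}, J. Differential Geom. \textbf{80} (2008), 433--451.

\bibitem{Kn}
B.~F.~Knerr, \emph{Parabolic interior Schauder estimates by the maximum principle}, Arch. Rational Mech. Anal. \textbf{75} (1980), 51--58.

\bibitem{LSU}
O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Transl. Math. Monogr., vol.~23, Amer. Math. Soc., 1968.

\bibitem{Li}
G.~M.~Lieberman, \emph{Intermediate Schauder theory for second order parabolic equations IV. Time irregularity and regularity}, Differential Integral Equations \textbf{5} (1992), 1219--1236.

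\bibitem{Sch17}
J.~Scheuer, \emph{The inverse mean curvature flow in warped cylinders of non-positive radial curvature}, Adv. Math. \textbf{306} (2017), 1130--1163, arXiv:1312.5662.

\bibitem{Sch19}
J.~Scheuer, \emph{Inverse curvature flows in Riemannian warped products}, J. Funct. Anal. \textbf{276} (2019), 1096--1144, arXiv:1712.09521.

\bibitem{Ur}
J.~Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. \textbf{205} (1990), 355--372.

\bibitem{Zh}
H.~Zhou, \emph{Inverse mean curvature flows in warped product manifolds}, J. Geom. Anal. \textbf{28} (2018), 1749--1772, arXiv:1609.09665.

\end{thebibliography}

\end{document}
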